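\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}

\title{Characterisation of the Distance Distributions of Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw two independent points from a complete separable metric space with a probability measure. Aldous, Blanc and Curien asked which laws their distance can have. They conjectured that every law with a density and with $0$ in its support occurs. We prove the conjecture and answer the question completely: a law occurs if and only if it charges every interval $(0,\eps)$, or is purely atomic with an atom at $0$. In the first case, the space can be chosen with compact closed balls.

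We also solve the problem for compact geodesic spaces with a measure of full support, where a law occurs if and only if its support is an interval $[0,D]$. For $\R$-trees, in contrast, the conjecture is false, even for bounded densities.
\end{abstract}

\section{Introduction}

A metric measure space can be studied through the distances between points sampled from it. The joint law of all distances in an infinite sample determines the space \cite[Chapter~$3\frac12$]{Gromov}, and finite samples define the Gromov-weak topology \cite{GPW}. The simplest invariant of this kind is the law of the distance between two points. For the Brownian continuum random tree, for example, it is a Rayleigh distribution \cite{Aldous}. In shape analysis, it is used to tell spaces apart \cite{Memoli}.

Aldous, Blanc and Curien \cite{ABC} asked for a description of all laws that arise in this way. Such a law must have $0$ in its support, but this is not sufficient. They conjectured that it is sufficient for laws with a density, and obtained partial results. To our knowledge, the conjecture has remained open.

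We solve the problem for all laws, including singular ones. The only further obstruction is that a gap next to $0$ makes the space countable. We then show that requiring the space to be compact and geodesic, with a measure of full support, imposes no condition on the law beyond the obvious one on its support. Finally, we find a law with a bounded density which satisfies the hypothesis of the conjecture but does not occur on any $\R$-tree.

The approach comes from L\"ohr's proof \cite{Loehr} that the Gromov-Prohorov metric is equivalent to Gromov's box metric. We take two devices from it. The first is to replace a space by the pullback of its metric to the unit interval. The distance distribution then becomes the distribution of a function on the unit square, and it can be kept \emph{exactly} fixed while the function is rearranged. The second is to glue along an approximate correspondence, with links long enough to create no shortcuts. This is how we add geodesics.

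Section~2 fixes the notation and discusses related work. Section~3 contains the general characterisation. Geodesic spaces are treated in Section~4, and $\R$-trees in Section~5.

\section{Distance distributions and parametrised metrics}

An \textbf{mm-space} $(X,d,\mu)$ consists of a complete separable metric space $(X,d)$ and a Borel probability measure $\mu$. A \textbf{law} is a probability measure on $[0,\infty)$.

\subsubsection*{Distance distributions}

\begin{definition}
An mm-space \textbf{realises} the law $\theta$ if $\theta$ is the image of $\mu\otimes\mu$ under $d$.
\end{definition}

In this case, continuity of $d$ gives
\begin{equation}\label{eq:supp}
 \supp\theta=\overline{\{d(x,y): x,y\in\supp\mu\}}.
\end{equation}
For a law $\theta$, we always write
\[
 p:=\theta(\{0\}),\qquad Q(u):=\inf\{t\ge0:\theta([0,t])\ge u\},\quad u\in[0,1].
\]
The quantile function $Q$ is non-decreasing and left-continuous. It maps Lebesgue measure to $\theta$, and $Q(u)>0$ if and only if $u>p$. The value $Q(1)$ is infinite if $\supp\theta$ is unbounded.

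A \textbf{slab} is an interval $(\alpha,\beta]\subseteq(0,1]$ of arguments of $Q$. For $t>0$ and $j\ge1$, the function $Q$ varies by at most $t$ on
\[
 \bigl(\theta([0,(j-1)t]),\,\theta([0,jt])\bigr].
\]
Hence a slab on which $Q$ is bounded can be divided into finitely many arbitrarily short slabs, on each of which $Q$ varies by at most $t$.

\subsubsection*{Parametrised metrics}

Let $I:=[0,1)$, and denote Lebesgue measure by $|\cdot|$. Subintervals of $I$ are always of the form $[a,b)$. A \textbf{kernel} is a symmetric Borel function $I^2\to[0,\infty)$, and its law is taken under Lebesgue measure.

\begin{lemma}\label{lem:param}
Let the kernel $d$ be a separable pseudo-metric on $I$. Let $X$ be the completion of the quotient $I/\{d=0\}$, and $\mu$ the image of Lebesgue measure in $X$. Then $(X,d,\mu)$ realises the law of $d$. If all $d$-balls in $I$ have positive Lebesgue measure, $\mu$ has full support.
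\end{lemma}

\begin{proof}
The balls centred in the image of $I$ generate the Borel $\sigma$-algebra of $X$, and their preimages are Borel sets. So $I\to X$ is measurable, and both claims follow.
\end{proof}

\begin{example}[Separability is the difficulty]\label{ex:max}
For every $\theta$, the kernel
\[
 K_0(x,y):=Q\bigl(\max\{x,y\}^2\bigr)
\]
has law $\theta$ and satisfies the ultrametric inequality. Setting it to $0$ on the diagonal gives a pseudo-metric. Unless $\theta=\delta_0$, this is not separable, because distinct points of $[s,1)$ have distance at least $Q(s^2)$, which is positive for $s^2>p$.
\end{example}

\subsubsection*{Related work}

\begin{enumerate}
\item The closest work is \cite{ABC}, which contains the problem, the conjecture, and partial results obtained from tree-like spaces. We claim no novelty for the necessity part of Theorem~\ref{thm:main}, which is elementary, or for laws with finite support.
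\item M\'emoli and Needham \cite{MN} study to what extent a space is determined by its distance distribution. This concerns the fibres of the map whose image we describe.
\item Parametrisations by $I$ go back to Gromov \cite{Gromov}. Metrics as functions on a fixed probability space, and criteria for their separability, are studied by Vershik, Zatitskiy and Petrov \cite{VZP}.
\end{enumerate}

\section{Characterisation of the distance distributions}

\begin{theorem}\label{thm:main}
A law $\theta$ is realised by an mm-space if and only if at least one of the following holds.
\begin{enumerate}
\item[(i)] $\theta((0,\eps))>0$ for every $\eps>0$.
\item[(ii)] $\theta$ is purely atomic and $\theta(\{0\})>0$.
\end{enumerate}
In case (i), the space can be chosen with compact closed balls, and compact if $\supp\theta$ is bounded.
\end{theorem}

We arrange the mass in shells around a core. The next lemma lets us prescribe the mass of the pairs formed by each shell and its inside, while the pairs within a single shell have little total mass.

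\begin{lemma}\label{lem:shell}
Let $J$ be a countable linearly ordered set and $0<m\le1$. Let $0<w_k\le\delta$ for $k\in J$, and assume that $v:=m^2-\sum_kw_k$ is positive and $\delta\le v^2$. Then there are $s>0$ and $b_k>0$ with
\[
 s+\sum_kb_k=m,\qquad 2b_k\Bigl(s+\sum_{j<k}b_j\Bigr)=w_k,\qquad \sum_kb_k^2\le\frac{\delta}{2v}.
\]
They satisfy $s^2+\sum_kb_k^2=v$.
\end{lemma}

\begin{proof}
First keep only a finite subset of the indices, leaving $v$ unchanged. For $s\in[\sqrt{v/2},m]$, the second equation defines the $b_k$ recursively as continuous functions of $s$. We have $b_k\le w_k/\sqrt{2v}$, and so $\sum b_k^2\le\delta/(2v)\le v/2$. Moreover,
\begin{equation}\label{eq:square}
 \Bigl(s+\sum b_k\Bigr)^2=s^2+\sum w_k+\sum b_k^2 .
\end{equation}
This is at most $m^2$ for $s=\sqrt{v/2}$, and at least $m^2$ for $s=m$. Hence some $s$ solves the first equation.

Now exhaust $J$ by finite subsets, and pass to a subsequence along which $s$ and every $b_k$ converge. The summable bound $b_k\le w_k/\sqrt{2v}$ allows us to take limits in all sums. The last claim follows from \eqref{eq:square}.
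\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.} Let $(X,d,\mu)$ realise $\theta$, and assume that $\theta((0,\eps))=0$ for some $\eps>0$. By \eqref{eq:supp}, distinct points of $\supp\mu$ have distance at least $\eps$. By separability, $\supp\mu$ is countable, and (ii) follows.

\medskip\noindent\emph{Sufficiency of (ii).} Divide each atom of $\theta$ in $(0,\infty)$ into finitely many parts of mass at most $p^2$. Let $w_k$ and $\tau_k$, $k\in J$, be the masses and positions of these parts. Order $J$ linearly so that $\tau_k$ is non-decreasing, and apply Lemma~\ref{lem:shell} with $m=1$, $v=p$ and $\delta=p^2$.

Add a smallest element to $J$ and give it mass $s$. Give $k$ the mass $b_k$, and put $d(j,k):=\tau_k$ for $j<k$. This defines a countable ultrametric space. The pairs of distinct points whose larger element is $k$ have mass $w_k$, and the diagonal has mass $p$. So the completion realises $\theta$.

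\medskip\noindent\emph{Sufficiency of (i).} Fix a strictly decreasing sequence $1=u_0>u_1>\cdots$ with limit $p$. By (i), the numbers $t_n:=Q(u_n)$, $n\ge1$, are positive and tend to $0$. Using left-continuity, choose $0<\zeta_n<u_n-u_{n+1}$, $n\ge1$, such that
\begin{equation}\label{eq:zeta}
 Q\text{ varies by at most }t_{n+2}\text{ on }(u_n-\zeta_n,u_n].
\end{equation}

We define a kernel $d$ by repeating the following operation. To \emph{cut} an interval $C\subseteq I$, we divide it into consecutive intervals $B_0,B_1,\dots$, numbered from left to right. We also choose disjoint slabs $R_1,R_2,\dots$, in increasing order, with
\[
 |R_k|=2\,|B_k|\,|B_0\cup\dots\cup B_{k-1}|.
\]
The \emph{label} of $B_k$, $k\ge1$, is the function $h:=Q\circ\ell$ on $B_k$, where $\ell\colon B_k\to R_k$ is the decreasing affine bijection. The piece $B_0$ gets no label. We set
\begin{equation}\label{eq:ddef}
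 d(x,y)=d(y,x):=h(x)\qquad\text{for }x\in B_k,\ y\in B_0\cup\dots\cup B_{k-1}.
\end{equation}
On the pairs separated by the cut, $d$ is distributed as $Q$ on $\bigcup_kR_k$.

Starting from $\cP_0:=\{I\}$, we obtain a partition $\cP_{n+1}$ by cutting every cell of $\cP_n$. The leftmost cell $[0,s_n)$ of $\cP_n$ is its \emph{core}. Cores never carry a label. We ensure the following for $n\ge1$.
\begin{enumerate}
\item[(a)] $\sum_{C\in\cP_n}|C|^2=u_n$, and the cells other than the core contribute at most $\zeta_n$ to this sum.
\item[(b)] The slabs used to pass from $\cP_{n-1}$ to $\cP_n$ partition $(u_n,u_{n-1}]$, except possibly for the point $1$.
\item[(c)] Each label defined so far is bounded, and varies by at most $t_{n+1}$ on every cell of $\cP_n$ in its domain.
\end{enumerate}

Assume that $\cP_n$ has been constructed. We first treat the cells other than the core, of which there are none if $n=0$. Each carries finitely many labels. Divide it into finitely many intervals of length at most $\zeta_{n+1}/2$, on each of which these labels vary by at most $t_{n+2}$. Let $z'\le\zeta_{n+1}/2$ be the sum of the squared lengths of all the resulting intervals. The slabs required for these cuts have total length
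\[
 z=(u_n-s_n^2)-z'.
\]
We place them, cell by cell from the top, so that they partition $(u_n-z,u_n]$. For $n\ge1$ we have $z\le\zeta_n$ by (a). So \eqref{eq:zeta} shows that the new labels vary by at most $t_{n+2}$.

The rest $(u_{n+1},u_n-z]$ is used for the core. Put
\[
 v:=s_n^2-(u_n-z-u_{n+1})=u_{n+1}-z'>0,\qquad \delta:=\min\{v^2,v\zeta_{n+1}\}.
\]
Divide this rest into slabs of length at most $\delta$, on each of which $Q$ varies by at most $t_{n+2}$. Finitely many slabs suffice, unless $n=0$ and $\supp\theta$ is unbounded. In that case, we use an increasing sequence of slabs with union $(u_1,1)$. Apply Lemma~\ref{lem:shell} with $m=s_n$ to the lengths of the slabs. It provides a cut of the core with exactly these slabs, where $|B_0|=s$ and $|B_k|=b_k$.

The pieces of this cut have squared lengths summing to $v=u_{n+1}-z'$, and those other than $B_0$ contribute at most $\zeta_{n+1}/2$. Hence (a) holds for $n+1$. Properties (b) and (c) hold by construction.

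Set $d(x,y):=0$ for all pairs that are never separated. By (a), these have measure $p$. Together with (b), this shows that $d$ has law $\theta$. Lemma~\ref{lem:triangle} below shows that $d$ is a pseudo-metric.

By (b), the cells of $\cP_n$ have $d$-diameter at most $t_n$. Each cell of $\cP_1$ is a finite union of cells of $\cP_n$, and is therefore totally bounded. If $\supp\theta$ is bounded, $\cP_1$ is finite. Otherwise $d(0,x)\to\infty$ as $x\to1$, so every $d$-bounded set meets only finitely many cells of $\cP_1$. Lemma~\ref{lem:param} now gives the required space.
\end{proof}

\begin{corollary}\label{cor:conj}
Every law with a density and with $0$ in its support is realised by an mm-space. A law is realised by a compact mm-space if and only if it has bounded support and satisfies (i), or has finite support containing $0$.
\end{corollary}

\begin{proof}
A law as in the first claim satisfies (i). If a compact space realises a law which violates (i), the necessity argument shows that $\supp\mu$ is finite. Conversely, the space constructed for (ii) is finite if $\supp\theta$ is finite.
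\end{proof}

One step of the proof of Theorem~\ref{thm:main} was postponed.

\begin{lemma}\label{lem:triangle}
The kernel $d$ given by \eqref{eq:ddef} satisfies the triangle inequality.
\end{lemma}

\begin{proof}
Let $x<y<z$. If the points always lie in a common cell, their distances vanish. Otherwise consider the first cut that does not leave all three in one piece. Let $B_k$ be the piece containing $z$, and $h$ its label. Then $x\notin B_k$. By (b), every distance assigned in a later step is at most $\inf h$. The same holds for the distances which this cut assigns inside $B_0\cup\dots\cup B_{k-1}$.

If $y\notin B_k$, then $d(x,z)=d(y,z)=h(z)\ge d(x,y)$, and we are done.

If $y\in B_k$, then $d(x,y)=h(y)$ and $d(x,z)=h(z)$ are both at least $d(y,z)$. It remains to show $|h(y)-h(z)|\le d(y,z)$. If $\cP_l$ is the last partition in which $y$ and $z$ share a cell, then (c) and (b) give
\[
 |h(y)-h(z)|\le t_{l+1}\le d(y,z).
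\]
If there is no last one, the first inequality holds for all large $l$, and $h(y)=h(z)$.
\end{proof}

\section{Distance distributions of compact geodesic spaces}

The spaces constructed above are far from geodesic. Adding geodesics of measure zero would not change their distance distribution. The problem becomes interesting when the measure has to charge every open set, because the added points then contribute to the law.

\begin{theorem}\label{thm:geo}
A law $\theta$ is realised by a compact geodesic space with a measure of full support if and only if $\supp\theta=[0,D]$ for some $D\ge0$.
\end{theorem}

For example, $\theta$ may be concentrated on the rational numbers in $[0,1]$, provided that it charges every non-degenerate subinterval.

Necessity follows from \eqref{eq:supp} and connectedness, and the case $D=0$ is trivial. After scaling, we assume for the rest of this section that $\supp\theta=[0,1]$. Then $Q$ is continuous on $[0,1]$, with $Q(p)=0$ and $Q(1)=1$. Let $\omega$ be its modulus of continuity.

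We approximate the metric by kernels which have law exactly $\theta$ and some slack in the triangle inequality. They need not vanish on the diagonal.

\begin{definition}
A kernel $K\colon I^2\to[0,1]$ with law $\theta$ is \textbf{regular} if there are $\sigma>0$ and a finite partition of $I$ into intervals, whose first interval $[0,s)$ satisfies $s^2>p$, such that the following holds.
\begin{enumerate}
\item[(R1)] $K$ is uniformly continuous on each product of two intervals of the partition.
\item[(R2)] $K=K_0$ on $[0,s)^2$, and $K\ge Q(s^2)$ elsewhere. For $y\ge s$, the value $K(x,y)$ does not depend on $x\in[0,s)$.
\item[(R3)] For all $x,y,z\in I$,
\[
 K(x,z)\le K(x,y)+K(y,z)-\min\{\sigma,K(x,y),K(y,z)\}.
\]
\end{enumerate}
\end{definition}

These conditions persist if we refine the partition or decrease $s$, as long as $s^2>p$. For a given triple, the ultrametric inequality implies (R3).

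A map $\varphi$ from a set with a symmetric function $K$ to a metric space $Y$ is an \textbf{$\eps$-isometry} if its image is $\eps$-dense and
\[
 |K(x,y)-d_Y(\varphi(x),\varphi(y))|\le\eps\quad\text{for all }x,y.
\]
The \textbf{radius} of a compact space is the smallest radius of a closed ball that covers it. We call $K$ \textbf{$\eps$-geodesic} if it has an $\eps$-isometry into a compact geodesic space of radius at most $\frac12+\eps$. This implies $K(x,x)\le\eps$. The bound on the radius serves to keep distances from exceeding $1$ when geodesics are added.

\begin{proposition}\label{prop:improve}
Let $K$ be regular and $\eps$-geodesic, and let $0<\eta\le\eps$. Then there is a regular, $\eta$-geodesic kernel $K'$ with $\sup|K'-K|\le600\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
The kernel $K_0$ of Example~\ref{ex:max} is regular, with $s=1$. It is $1$-geodesic, as the one-point space shows. The proposition gives regular, $2^{-n}$-geodesic kernels $K_n$ which converge uniformly to a kernel $d$. This limit has law $\theta$, vanishes on the diagonal and satisfies the triangle inequality.

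There are $\eps_n$-isometries from $(I,d)$ into compact geodesic spaces, with $\eps_n\to0$. Hence $(I,d)$ is totally bounded, and the space $X$ of Lemma~\ref{lem:param} is a compact Gromov-Hausdorff limit of geodesic spaces. Complete Gromov-Hausdorff limits of length spaces are length spaces \cite[Thm.~7.5.1]{BBI}, and compact length spaces are geodesic. So $X$ is geodesic.

By (R1), for each $x\in I$ we have $K_n(x,y)\le2^{1-n}$ for all $y$ in a right neighbourhood of $x$. Hence every $d$-ball has positive measure.
\end{proof}

The proposition rests on the following gluing lemma, which we prove at the end of the section.

\begin{lemma}\label{lem:glue}
Let $(F,\rho)$ be a finite, $\eps$-geodesic metric space of diameter at most $1$, and let $\eta>0$. Then $F$ embeds isometrically as a $70\eps$-dense subset of a compact geodesic space of radius at most $\frac12+\eta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:improve}]
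Strictly decrease $s$ so that $r:=Q(s^2)$ satisfies $0<r\le\min\{\sigma,\eta/10\}$. Choose $\delta>0$ with
\begin{equation}\label{eq:delta}
 \delta+\omega(3\delta)\le r/12,
\end{equation}
and put $\Omega:=I^2\setminus[0,s)^2$.

\medskip\noindent\emph{Step 1: discretisation.} By (R1) and (R2), we can partition $I$ into consecutive intervals $C_0=[0,s),C_1,\dots,C_N$ such that $|C_i|\le\delta$ for $i\ge1$, and $K$ varies by at most $\delta$ on every $C_i\times C_j\subseteq\Omega$. Let $x_i$ be the left endpoint of $C_i$. On $F:=\{0,\dots,N\}$, define
\[
 \rho(i,i):=0,\qquad \rho(i,j):=K(x_i,x_j)-r/2\quad(i\ne j).
\]
As $K\ge r$ on $\Omega$ and $\sigma\ge r$, condition (R3) shows that $\rho$ is a metric. Its diameter is at most $1$, and $\rho(0,1)=r/2$.

We have $K\le2\eps$ on each $C_i^2$. So if $\varphi$ is the $\eps$-isometry given for $K$, then $i\mapsto\varphi(x_i)$ is a $4\eps$-isometry for $\rho$. By Lemma~\ref{lem:glue}, $F$ is a $280\eps$-dense subset of a compact geodesic space $Y$ of radius at most $\frac12+\eta/10$.

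\medskip\noindent\emph{Step 2: giving mass to the new points.} Take a finite $\eta$-dense subset of $Y$. Each of its points is within $281\eps$ of some $i\in F\setminus\{0\}$. Assign to the point a short interval near the right end of $C_i$, and assign what remains of $C_i$ to $i$. We do this so that the short intervals are disjoint, have total length at most $\delta$, and leave a non-empty interval of each $C_i$.

This gives consecutive intervals $D_0=[0,s),D_1,\dots,D_M$ with assigned points $y_0,\dots,y_M\in Y$. Define $\varphi'\colon I\to Y$ by $\varphi':=y_\alpha$ on $D_\alpha$. On $\Omega$, put
\[
 A(x,y):=\psi\bigl(d_Y(\varphi'(x),\varphi'(y))\bigr),\qquad
 \psi(t):=\min\bigl\{1,\max\{r,\,t+r/2\}\bigr\}.
\]
We record three properties of $A$. First, $Y$ has diameter at most $1+\eta/5$, so
\begin{equation}\label{eq:close}
 |A(x,y)-d_Y(\varphi'(x),\varphi'(y))|\le\eta/5\quad\text{on }\Omega.
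\end{equation}

Second, $t''\le t+t'$ implies $\psi(t'')\le\psi(t)+\psi(t')-r/2$. This is clear if $\psi(t)=1$ or $\psi(t')=1$. Otherwise, the right-hand side is at least $\max\{3r/2,\,t+t'+r/2\}$. Thus
\begin{equation}\label{eq:slack}
 A(x,z)\le A(x,y)+A(y,z)-r/2
\end{equation}
whenever at most one of $x,y,z$ lies in $D_0$.

Third, $\psi(\rho(i,j))=K(x_i,x_j)$ for $i\ne j$. Hence $|A-K|\le\delta$ on $\Omega$, except on the squares $C_i^2$, $i\ge1$, and on the pairs involving a short interval. The exceptional set has measure at most $3\delta$.

\medskip\noindent\emph{Step 3: restoring the law.} The function $A$ is constant on each of the blocks
\[
 (D_\alpha\times D_\beta)\cup(D_\beta\times D_\alpha),\qquad \alpha\ge\beta,\ \alpha\ge1.
\]
Order the blocks by increasing value of $A$. In this order, allot to them consecutive slabs $R_{\alpha\beta}$ which partition $(s^2,1]$, where the length of each slab is the measure of its block. Let $q$ be the function on $(s^2,1]$ which takes on each slab the value of $A$ on the block.

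Then $q$ is the increasing rearrangement of $A$. By (R2), the increasing rearrangement of $K$ on $\Omega$ is the restriction of $Q$ to $(s^2,1]$. The third property of $A$ therefore gives, for almost every $u\in(s^2,1]$,
\[
 Q\bigl(\max\{u-3\delta,s^2\}\bigr)-\delta\;\le\;q(u)\;\le\;Q\bigl(\min\{u+3\delta,1\}\bigr)+\delta .
\]
Near the two ends of the interval, we used $Q(s^2)=r\le q\le1=Q(1)$. By \eqref{eq:delta} and continuity, $Q$ is within $r/12$ of the value of $A$ on the closure of the corresponding slab.

Define a kernel $K'$ as follows. On $D_0^2$, put $K':=K_0$. For $\alpha>\beta$, $x\in D_\alpha$ and $y\in D_\beta$, put
\[
 K'(x,y)=K'(y,x):=Q(\ell(x)),
\]
where $\ell\colon D_\alpha\to R_{\alpha\beta}$ is the decreasing affine bijection. For $\alpha\ge1$ and $x,y\in D_\alpha$, put
\[
 K'(x,y):=Q\bigl(\inf R_{\alpha\alpha}+(\max\{x,y\}-\inf D_\alpha)^2\bigr).
\]
On each block, $K'$ is distributed as $Q$ on its slab. So $K'$ has law $\theta$, and $|K'-A|\le r/12$ on $\Omega$.

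\medskip\noindent\emph{Step 4: verification.} Conditions (R1) and (R2) hold for $K'$ by construction. We check (R3) with $\sigma'=r/4$. If at most one of the three points lies in $D_0$, it follows from \eqref{eq:slack}. If all three do, the ultrametric inequality holds. It also holds if exactly two do: their $K'$-values to the third point are equal and at least $r$, while $K'\le r$ on $D_0^2$.

By \eqref{eq:close} and the bound on $D_0^2$, the map $\varphi'$ is an $\eta$-isometry for $K'$. So $K'$ is $\eta$-geodesic. Finally, let $x\in C_i$ and $y\in C_j$. Then $|K(x,y)-\rho(i,j)|\le2\eps$, and $\varphi'(x),\varphi'(y)$ are within $281\eps$ of $i,j$, respectively. Hence
\[
 |K'(x,y)-K(x,y)|\le\eta+562\eps+2\eps\le600\eps.\qedhere
\]
\end{proof}

It remains to carry out the gluing.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $\varphi\colon F\to Y$ be an $\eps$-isometry into a compact geodesic space of radius at most $\frac12+\eps$.

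\medskip\noindent\emph{Adding a centre.} There is an $o_0\in F$ with $\rho(o_0,k)\le\frac12+3\eps$ for all $k\in F$. Add a point $o$ with
\[
 \rho(o,k):=\min\{\rho(o_0,k)+3\eps,\tfrac12\}.
\]
This function of $k$ is $1$-Lipschitz. It also satisfies $\rho(o,k)+\rho(o,k')\ge\rho(k,k')$, by the bounds on $\rho(o_0,\cdot)$ and on the diameter. So $F^+:=F\cup\{o\}$ is a metric space (a one-point extension as in \cite{Katetov}). We have $\rho(o,o_0)\le3\eps$. With $\varphi(o):=\varphi(o_0)$, the map $\varphi$ is an $e$-isometry on $F^+$, where $e:=4\eps$.

\medskip\noindent\emph{Adding geodesics.} Join any two distinct points $i,j\in F^+$ by a segment of length $\rho(i,j)$, and mark its interior points whose parameter is a multiple of $e$. Let $\gamma\colon[0,\rho(i,j)]\to Y$ be a geodesic of constant speed from $\varphi(i)$ to $\varphi(j)$. For each mark $t$, choose $k(t)\in F^+$ with $d_Y(\gamma(t),\varphi(k(t)))\le e$, and join the mark to $k(t)$ by a link of length $4e$. At the two endpoints, put $k(t):=i$ and $k(t):=j$. For marks or endpoints $t,t'$, we have $d_Y(\gamma(t),\gamma(t'))\le|t-t'|+e$, and hence
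\begin{equation}\label{eq:link}
 \rho(k(t),k(t'))\le|t-t'|+4e .
\end{equation}

Let $G$ be the resulting finite metric graph, with its length metric. Between consecutive visits to $F^+$, a simple path either traverses a whole segment, or runs along part of one segment and uses at least one link. By \eqref{eq:link}, neither kind of path is a shortcut. So $F^+$ is isometrically embedded in $G$. It is $5e$-dense, and all points of $G$ are within $\frac12+5e$ of $o$.

\medskip\noindent\emph{Reducing the radius.} Let $Z$ be a finite $\eta$-dense subset of the set $\{y\in G:d_G(o,y)>\frac12\}$. For $z\in Z$, let $\gamma_z$ be a geodesic of unit speed in $G$ from $o$ to $z$. Add a new segment of length $\frac12$ from $o$ to $z$. For each positive multiple $t\le\frac12-5e$ of $e$, join its point with parameter $t$ to $\gamma_z(t)$ by a link of length $5e$.

The resulting finite metric graph $Y'$ is compact and geodesic. All new points are within $\frac12$ of $o$, and so are the points of $Z$. Hence $Y'$ has radius at most $\frac12+\eta$. All new points are within $11e$ of $G$, so $F$ is $(16e+3\eps)$-dense, and $16e+3\eps\le70\eps$.

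Consider a simple path in $Y'$ between $k,k'\in F^+$. Since $d_G(o,z)\le\frac12+5e$, any excursion from $G$ which uses a link is at least as long as the $G$-distance of its endpoints. So the path has length at least $\rho(k,k')$, unless it traverses a whole new segment. In that case it passes through $o$, and we split it there. A part which contains a whole new segment has length at least $\frac12\ge\max\rho(o,\cdot)$. To a part which does not, the previous argument applies. The total length is thus at least $\rho(k,o)+\rho(o,k')\ge\rho(k,k')$.
\end{proof}

\section{Failure of the conjecture for $\R$-trees}

Measured $\R$-trees, such as those coded by excursions in \cite{Aldous,Loehr}, are a rich source of distance distributions. In a tree, however, distances between two separated regions are sums of two independent terms. We use this to show that no construction with trees can prove the first part of Corollary~\ref{cor:conj}.

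\begin{theorem}\label{thm:tree}
There is a compact set $S\subseteq[0,1]$, with $|S\cap[0,\eps]|>0$ for all $\eps>0$, such that no absolutely continuous law concentrated on $S$ is realised by an $\R$-tree. In particular, the uniform distribution on $S$ is realised by a compact mm-space, but by no $\R$-tree.
\end{theorem}

\begin{proof}
We first construct a set without large sumsets. The union bound below is familiar from random Cayley graphs, see e.g.\ \cite{Green}.

\medskip\noindent\emph{A discrete set.} Fix $\gamma\in(0,1)$. We claim that, for large $N$, there is a set $H\subseteq\{0,\dots,2N\}$ with at most $3\gamma N$ elements which meets $A+B$ whenever $A,B\subseteq\{0,\dots,N\}$ both have at least $N^{1/3}$ elements.

Put $l:=\lfloor N^{1/9}\rfloor$. Such sets $A,B$ contain $l$-element subsets $A',B'$ with $l^2$ distinct sums. Indeed, we may take $A'$ arbitrarily and choose $B'$ greedily, because each chosen $b$ excludes only the at most $l^2$ elements of $b+A'-A'$. Include each integer of $\{0,\dots,2N\}$ in $H$ independently with probability $\gamma$. The probability that $H$ misses one of these sets $A'+B'$ is at most $(N+1)^{2l}(1-\gamma)^{l^2}$, which tends to $0$. The size bound holds with probability tending to $1$, and the claim follows.

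\medskip\noindent\emph{The set $S$.} For $k\ge1$, choose such $N_k$ and $H_k$ for $\gamma=2^{-k}/10$, with $N_k\to\infty$. Define
\[
 S_0:=[0,1]\setminus\bigcup_{k\ge1}\ \bigcup_{h\in H_k}\Bigl(\frac{h-1}{N_k},\frac{h+2}{N_k}\Bigr).
\]
This set is compact and $|S_0|\ge1/10$. Let $c$ be a Lebesgue density point of $S_0$, and put $S:=(S_0-c)\cap[0,1]$.

For compact $A\subseteq\R$, let $n_k(A)$ be the smallest number of closed intervals of length $1/N_k$ that cover $A$. For non-empty compact sets $A,B$, we have
\begin{equation}\label{eq:sum}
 A+B\subseteq S\quad\Longrightarrow\quad\min\{n_k(A),n_k(B)\}\le N_k^{1/3}\ \text{ for all }k.
\end{equation}
To see this, translate the sets so that $\min A=0$ and $A+B\subseteq S_0$. Then $A,B\subseteq[0,1]$. If the conclusion fails for $k$, there are $a\in A$ and $b\in B$ with $\lfloor N_ka\rfloor+\lfloor N_kb\rfloor\in H_k$. Then $a+b\notin S_0$, a contradiction.

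\medskip\noindent\emph{Trees.} Assume that a measure $\mu$ on an $\R$-tree realises an absolutely continuous law $\theta$ concentrated on $S$. Then $\mu$ has no atoms. We find three sets $U_1,U_2,U_3$ of positive measure, and bounded continuous functions $f_i$ on $U_i$, such that
\[
 d(x,y)=f_j(y)\pm f_i(x)\qquad\text{for }x\in U_i,\ y\in U_j,\ i<j,
\]
with a fixed sign. If three points of $\supp\mu$ span a tripod with three legs of positive length, take small balls around them, and let $f_i$ be the distance to the branch point. Otherwise, the subtree spanned by $\supp\mu$ has no branch point and is isometric to an interval. Then take three disjoint bounded subintervals of positive measure, in increasing order, and let $f_i$ be the coordinate.

Let $A_i$ be the support of the law of $f_i$ under $\mu$ conditioned on $U_i$. For $i<j$, the set $A_j\pm A_i$ is the support of a probability measure which is absolutely continuous with respect to $\theta$. So it is contained in $S$ and has positive Lebesgue measure.

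By \eqref{eq:sum}, for each $k$ at most one of the three sets satisfies $n_k(A_i)>N_k^{1/3}$. For the other two, $A_j\pm A_i$ is covered by at most $N_k^{2/3}$ intervals of length $2/N_k$. Hence
\[
 \min_{i<j}|A_j\pm A_i|\le2N_k^{-1/3}\longrightarrow0,
\]
which is a contradiction. The last claim of the theorem follows from Corollary~\ref{cor:conj}.
\end{proof}

\begin{remark}
We do not have a characterisation of the laws realised by $\R$-trees. The analogue of Theorem~\ref{thm:geo} for unbounded geodesic spaces is not treated here either.
\end{remark}

\end{document}
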